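\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,hmargin=1in,vmargin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\US}{\mathbb{S}}
\newcommand{\jx}{\langle x \rangle}
\newcommand{\defeq}{:=}
\DeclareMathOperator{\real}{Re}

\title[A short proof of logarithmic wave decay]{A short proof of logarithmic wave decay for wavespeeds with radial regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Jayasinghe, Morgan, Shapiro, and Yang on logarithmic local energy decay for radially Lipschitz wavespeeds in dimensions two and higher. The resolvent is never expanded at zero frequency. Frequencies below a small negative power of time are controlled by a Sobolev inequality, and the rest by one Carleman estimate with explicit phase and weight. The proof also needs fewer hypotheses: the wavespeed may be long range, and a nonnegative potential decaying at any power rate faster than $|x|^{-2}$ is allowed in every dimension $n \ge 2$.
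\end{abstract}

\maketitle

\section{Introduction}

This article gives a short proof of local energy decay for the wave equation
\begin{equation} \label{wave}
\begin{cases}
(\partial_t^2 - c^2(x)\Delta + V(x))u(x,t) = 0, \qquad (x,t) \in \R^n \times \R, \\
u(x,0) = u_0(x), \quad \partial_t u(x,0) = u_1(x),
\end{cases}
\end{equation}
where $n \ge 2$. Write $r = |x|$ and $\jx = (1 + |x|^2)^{1/2}$. Our standing assumptions are that, for some $C > 0$ and $0 < \delta \le 1$,
\begin{gather}
c, \, c^{-1} \in L^\infty(\R^n; (0,\infty)), \label{c bounded} \\
|\partial_r c(x)| \le C \jx^{-1-\delta}, \label{c radial} \\
0 \le V(x) \le C \jx^{-2-\delta}. \label{V decay}
\end{gather}
The derivative in \eqref{c radial} is distributional. Thus, after a change on a null set, $c$ is Lipschitz along almost every ray from the origin. In the angular variables it is only measurable.

\begin{theorem} \label{log thm}
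Assume \eqref{c bounded}--\eqref{V decay} and let $s > 0$. There is $C > 0$ such that, whenever $\jx^s u_0 \in H^2(\R^n)$ and $\jx^s u_1 \in H^1(\R^n)$, the solution of \eqref{wave} satisfies, for all $t \in \R$,
\begin{equation} \label{log decay}
\|\nabla (\jx^{-s} u(\cdot,t))\|_{L^2} + \|\jx^{-s} \partial_t u(\cdot,t)\|_{L^2} \le \frac{C}{1 + \log \langle t \rangle} \big( \|\jx^s u_0\|_{H^2} + \|\jx^s u_1\|_{H^1} \big).
\end{equation}
\end{theorem}

Jayasinghe, Morgan, Shapiro, and Yang proved \eqref{log decay} in \cite[Theorem 1.1]{jmsy} under further hypotheses. They assume $1 - c = O(\jx^{-\delta_0})$ with $\delta_0 > 2$. They also take $V \equiv 0$ if $n = 2$, $V$ Lipschitz if $n = 4$, and $V = O(\jx^{-\rho})$ with $\rho$ larger than $7/2$, $5$, or $\max(3,n/2)$ for $n = 3$, $n = 4$, or $n \ge 5$, respectively. Theorem \ref{log thm} contains their result. It also answers two of their questions, namely whether $\delta_0$ can be lowered and whether a potential can be included in dimension two. As in \cite{jmsy}, smoother data give higher powers of the logarithm; see \eqref{higher decay}.

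The logarithmic rate goes back to Burq \cite{bu98}, who treated smooth compactly supported perturbations of the Laplacian. For smooth long range metrics, see Cardoso and Vodev \cite{cavo04} and, for the low frequencies, Bouclet \cite{bo11}. Shapiro \cite{sh18} treated Lipschitz wavespeeds equal to one outside a compact set. The introduction of \cite{jmsy} has a fuller history and discusses optimality.

\subsection{Statement of main theorem and strategy of proof}

Put $a \defeq c^{-2}$, $q \defeq c^{-2}V$, and
\begin{equation*}
G \defeq -c^2 \Delta + V = a^{-1}(-\Delta + q).
\end{equation*}
On $L^2(\R^n; a\,dx)$, with domain $H^2(\R^n)$, the operator $G$ is symmetric and nonnegative. It is self-adjoint because $-\Delta + q + a$ maps $H^2$ onto $L^2$. Its quadratic form is $\int (|\nabla u|^2 + q|u|^2)$, so $\sqrt G$ has domain $H^1(\R^n)$ and
\begin{equation} \label{form}
C^{-1} \|\nabla u\|_{L^2} \le \|\sqrt G u\|_{L^2} \le C\|u\|_{H^1}.
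\end{equation}
The solution of \eqref{wave} is $u(\cdot,t) = \cos(t\sqrt G)u_0 + \frac{\sin(t\sqrt G)}{\sqrt G}u_1$. The next theorem contains the main theorem of \cite{jmsy}, which is \eqref{cos est} and \eqref{sin est} for $s > 1$ under the hypotheses listed above \cite[Theorem 1.2]{jmsy}.

\begin{theorem} \label{main thm}
Assume \eqref{c bounded}--\eqref{V decay}, and let $s > 0$ and $m \ge 0$. There are $C, \nu, \gamma > 0$ with the following property. Suppose $A \defeq \gamma \log|t| \ge 1$, put $\Pi \defeq \mathbf 1_{[0,A^2]}(G)$, and let $U(t)$ be either $G^m \cos(t\sqrt G)$ or $G^m \sin(t\sqrt G)/\sqrt G$. Then, for all $f \in \jx^{-s}L^2(\R^n)$,
\begin{equation} \label{main est}
\|\jx^{-1} \Pi U(t) f\|_{L^2} + \|\jx^{-s} \nabla \Pi U(t) f\|_{L^2} + \|\jx^{-s} \Pi \, \partial_t U(t) f\|_{L^2} \le C|t|^{-\nu} \|\jx^s f\|_{L^2}.
\end{equation}
In particular, if $s \ge 1$,
\begin{align}
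\|\jx^{-s} \mathbf 1_{[0,A^2]}(G) G^m \cos(t\sqrt G) \jx^{-s}\|_{L^2 \to H^1} &\le C|t|^{-\nu}, \label{cos est} \\
\|\jx^{-s} \mathbf 1_{[0,A^2]}(G) G^m \tfrac{\sin(t\sqrt G)}{\sqrt G} \jx^{-s}\|_{L^2 \to H^1} &\le C|t|^{-\nu}. \label{sin est}
\end{align}
\end{theorem}

The starting point is that this theorem tolerates losses at both ends of the spectrum. At frequencies $\lambda \le A$, a resolvent bound $e^{N\lambda}$ costs only $|t|^{N\gamma}$. At frequencies $\lambda \ge e^{-A}$, a bound $\lambda^{-N}$ costs the same. This leads to a proof in three steps.

First, we discard the frequencies $\lambda \le e^{-A} = |t|^{-\gamma}$. A function with such a spectrum has a small gradient, and hence a small weighted norm (Lemma \ref{low lem}). This step uses neither the resolvent nor oscillation in time. It replaces the Hankel function asymptotics, the Fredholm argument excluding a zero resonance, and the Neumann series in \cite[Section 2.1 and Appendices B, C]{jmsy}, along with all case distinctions on the dimension.

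Second, we bound the weighted resolvent by $C(\lambda^{-1} + e^\lambda)^N$ for every $\lambda > 0$ (Lemma \ref{resolvent lem}). This comes from a single Carleman estimate, proved in full in Section \ref{Carleman section}. Its phase is given by a formula, so there is no Riccati equation to solve. Its weight degenerates at the origin, and one integration by parts repairs this, in place of the Mellin transform estimate and gluing of \cite{ob24, jmsy}.

Third, a Rellich identity shows that the derivative of the weighted resolvent has an integrable singularity at the real axis (Lemma \ref{derivative lem}). We may therefore evaluate Stone's formula at distance $1/|t|$ from the axis and integrate by parts there. No mollification or negative order Sobolev spaces are needed.

Several ingredients come from earlier work. The logarithmic spectral window, and the use of the commutator with $r\partial_r$ together with Stone's formula, follow \cite{cavo04, jmsy}. Integrating a singular derivative bound up to the axis is familiar from Mourre theory \cite{mo81, pss81}. Hardy and Sobolev type inequalities are used at low frequency in \cite{bo11, boha12}. Resolvent bounds with polynomial loss at low energy and exponential loss at high energy appear in the work of Rodnianski and Tao \cite{rota15} on smooth asymptotically conic manifolds. Our Carleman estimate uses the spherical energy method of \cite{cavo02, da14}. As in \cite{dadeh16, jmsy}, the second derivative of the phase is included in the energy. As in \cite{ob24, jmsy}, the weight is $r^2$ near the origin. A logarithmic phase cut off at an energy dependent radius is used by Galkowski and Shapiro \cite{gash22}. No estimate from these papers is assumed below.

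\subsection{Future directions}

It is remarked in \cite{jmsy} that the Carleman estimate proved there also permits certain radial jumps of $c$. Such wavespeeds lie outside the hypotheses of \cite[Theorems 1.1 and 1.2]{jmsy}, and we do not treat them. It would be interesting to find an equally explicit phase in that setting, and to know whether \eqref{V decay} can be relaxed to $0 \le V \le C\jx^{-2}$.

\subsection{List of notations}

\begin{itemize}
\item $\|\cdot\|$ is the norm of $L^2(\R^n; dx)$, or the corresponding operator norm. It is equivalent to the norm of $L^2(\R^n; a\,dx)$, so $\|\Phi(\sqrt G)\| \le C \sup|\Phi|$ for bounded Borel functions $\Phi$.
\item A prime denotes $\partial_r$. By \eqref{c bounded}--\eqref{V decay}, there is $a_0 > 0$ with
\begin{equation} \label{coefficients}
a_0 \le a \le C, \qquad |a'| \le C(1+r)^{-1-\delta}, \qquad 0 \le q \le C(1+r)^{-2-\delta}.
\end{equation}
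\item $P(z) \defeq -\Delta + q - za = a(G - z)$. For nonreal $z$, this is an isomorphism $H^2 \to L^2$.
\item $E_\lambda \defeq \mathbf 1_{[0,\lambda]}(\sqrt G)$.
\item $C$ and $N$ are constants that may change from line to line. They depend only on $n$, $c$, $V$, and fixed exponents such as $\delta$, $s$, and $m$.
\item For $\lambda > 0$, the letter $M$ stands for any quantity of the form $C(\lambda^{-1} + e^\lambda)^N$, and may also change from line to line. It absorbs constants and fixed powers of $\lambda$, $\lambda^{-1}$, and $M$.
\end{itemize}

\section{Control of the spectral projector and the resolvent} \label{resolvent section}

\subsection{Spectral projector around zero frequency}

We use the Gagliardo--Nirenberg inequality \cite{ni59}: if $n \ge 2$, $0 < \sigma < 1$, and $1/p = 1/2 - \sigma/n$, then
\begin{equation} \label{GN}
\|u\|_{L^p} \le C \|u\|^{1-\sigma} \|\nabla u\|^\sigma, \qquad u \in H^1(\R^n).
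\end{equation}

\begin{lemma} \label{low lem}
Let $0 < s \le 1$ and $0 < B \le 1$. Let $\Phi$ be a bounded Borel function that vanishes outside $[0,B]$ and satisfies $\lambda|\Phi(\lambda)| \le 1$. Then, with $C$ independent of $B$ and $\Phi$,
\begin{equation} \label{low est}
\|\jx^{-1} \Phi(\sqrt G) f\| + \|\nabla \Phi(\sqrt G) f\| + \|E_B f\| \le C B^{s/2} \|\jx^s f\|.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{form}, $\|\nabla E_\lambda f\| \le C\lambda\|f\|$. If $0 < \sigma < s$, then $\jx^{-s} \in L^{n/\sigma}(\R^n)$. So H\"older's inequality and \eqref{GN} give the first of the bounds
\begin{equation} \label{projector}
\|\jx^{-s} E_\lambda\| \le C\lambda^\sigma, \qquad \|E_\lambda \jx^{-s}\| \le C\lambda^\sigma, \qquad \lambda \ge 0, \quad 0 < \sigma < s \le 1.
\end{equation}
The second follows by taking adjoints in $L^2(\R^n; a\,dx)$. In particular $E_0 = 0$. By \eqref{form} again, $\|\nabla \Phi(\sqrt G) f\| \le C\|E_B f\|$. Thus \eqref{projector} with $\sigma = s/2$ bounds the last two terms on the left of \eqref{low est}.

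For the first term, put $\lambda_j = 2^{-j}B$ and $\Phi_j = \mathbf 1_{(\lambda_j/2, \lambda_j]}\Phi$. Then $\Phi(\sqrt G) = \sum_{j \ge 0} \Phi_j(\sqrt G)$ in the strong sense, and by \eqref{projector},
\begin{equation*}
\|\jx^{-1} \Phi_j(\sqrt G) \jx^{-s}\| \le \|\jx^{-1} E_{\lambda_j}\| \, \|\Phi_j(\sqrt G)\| \, \|E_{\lambda_j} \jx^{-s}\| \le C \lambda_j^{1 - s/4} \lambda_j^{-1} \lambda_j^{3s/4} = C\lambda_j^{s/2}.
\end{equation*}
Summing over $j$ finishes the proof.
\end{proof}

\subsection{Resolvent estimate at all positive frequencies}

Let $\mathcal D \defeq \jx^{-1}H^2(\R^n)$, with norm $\|\jx u\|_{H^2}$. Lemma \ref{Carleman lem}, whose proof is independent of Sections \ref{resolvent section}--\ref{log section}, states that
\begin{equation} \label{Carleman}
\|\jx^{-1} u\|^2 \le M \big( \|\jx P(\lambda^2 + i\ep) u\|^2 + |\ep| \|u\|_{H^1}^2 \big), \qquad \lambda > 0, \ \ep \in \R, \ u \in \mathcal D.
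\end{equation}

\begin{lemma} \label{resolvent lem}
Let $z = \lambda^2 + i\ep$, with $\lambda > 0$ and $0 < |\ep| \le 1$. If $\|\jx f\| \le 1$, then $u \defeq P(z)^{-1} f$ belongs to $\mathcal D$, and
\begin{equation} \label{resolvent est}
\|\jx^{-1} u\| \le M, \qquad \|u\|_{H^1} \le M|\ep|^{-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
The bounded functions $\omega_j = \jx/(1 + \jx/j)$ increase to $\jx$, and their first and second derivatives are bounded uniformly in $j \ge 1$. Hence
\begin{equation*}
P(z)(\omega_j u) = \omega_j f - 2\nabla\omega_j \cdot \nabla u - (\Delta \omega_j) u
\end{equation*}
is a bounded sequence in $L^2$. So $\omega_j u$ is bounded in $H^2$, and $u \in \mathcal D$.

Put $y = \|\jx^{-1}u\|$. The left side of
\begin{equation*}
\int f \bar u = \int (|\nabla u|^2 + q|u|^2) - z \int a|u|^2
\end{equation*}
has modulus at most $y$. The imaginary part gives $a_0|\ep|\|u\|^2 \le y$, and the real part gives $\|\nabla u\|^2 \le y + C\lambda^2\|u\|^2$. Therefore $|\ep|\|u\|_{H^1}^2 \le My$. Now \eqref{Carleman} yields $y^2 \le M(1 + y)$. So $y \le M$, and both estimates follow.
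\end{proof}

\subsection{Derivative of the resolvent}

Put
\begin{equation*}
T(z) \defeq \jx^{-1}(G - z)^{-1}\jx^{-1} = \jx^{-1} P(z)^{-1} \jx^{-1} a.
\end{equation*}

\begin{lemma} \label{derivative lem}
Let $z = \lambda^2 + i\ep$, with $\lambda > 0$ and $0 < |\ep| \le 1$. Then
\begin{equation} \label{T est}
\|T(z)\| \le M, \qquad \|\partial_z T(z)\| \le M|\ep|^{\delta/2 - 1}.
\end{equation}
\end{lemma}

\begin{proof}
The first bound is contained in \eqref{resolvent est}. For the second, let $\|\jx f\| \le 1$ and $\|\jx g\| \le 1$, and put $u = P(z)^{-1}f$ and $v = P(z)^{-1}g$. We have $\partial_z (P(z)^{-1}) = P(z)^{-1} a P(z)^{-1}$, and $P(z)$ is its own transpose for the bilinear pairing $\int fg$. Hence $\int g \, \partial_z(P(z)^{-1}) f = \int auv$, and it suffices to bound this integral.

Let $X = r\partial_r + (n-2)/2$. The transpose of $X$ is $-(X+2)$, and $\Delta X = (X+2)\Delta$. These two facts give the first of the identities
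\begin{equation*}
\int (\Delta u \, Xv + \Delta v \, Xu) = 0, \qquad \int a(u \, Xv + v \, Xu) = -\int (2a + ra')uv.
\end{equation*}
The second follows from $u\,Xv + v\,Xu = (r\partial_r + n - 2)(uv)$ by integrating by parts along rays. Both extend by density from $C_0^\infty(\R^n)$ to $\mathcal D$, so they apply to our $u$ and $v$. Substituting $-\Delta u = f - qu + zau$, and likewise for $v$, we get
\begin{equation} \label{Rellich}
2\int auv = \frac1z \int \big( (f - qu)Xv + (g - qv)Xu \big) - \int ra'uv.
\end{equation}

We have $|z|^{-1} \le \lambda^{-2} \le M$. By \eqref{coefficients} and \eqref{resolvent est},
\begin{equation*}
\Big| \int (f - qu)Xv \Big| \le \|\jx(f - qu)\| \, \|\jx^{-1}Xv\| \le C(1 + \|\jx^{-1}u\|)\|v\|_{H^1} \le M|\ep|^{-1/2},
\end{equation*}
and the same bound holds for $(g - qv)Xu$. By H\"older's inequality,
\begin{equation*}
\Big| \int ra'uv \Big| \le C\|\jx^{-\delta}u\| \, \|v\| \le C\|\jx^{-1}u\|^\delta \|u\|^{1-\delta} \|v\| \le M|\ep|^{\delta/2 - 1}.
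\end{equation*}
Since $|\ep|^{-1/2} \le |\ep|^{\delta/2 - 1}$, the lemma follows from \eqref{Rellich}.
\end{proof}

\section{Proof of Theorem \ref{main thm}}

We begin with the frequencies between $e^{-A}$ and $A$.

\begin{lemma} \label{middle lem}
Let $0 < s \le 1$ and $k \in \R$. There are $C$ and $N$ such that, for all $A \ge 1$ and $|t| \ge 1$, the operator $S_k \defeq \mathbf 1_{(e^{-A}, A]}(\sqrt G) \, G^{k/2} e^{it\sqrt G}$ satisfies
\begin{equation} \label{middle est}
\|\jx^{-s} S_k \jx^{-s}\|_{L^2 \to H^1} \le Ce^{NA}|t|^{-s\delta/2}.
\end{equation}
\end{lemma}

\begin{proof}
For $\lambda > 0$, the operator $\jx^{-1}\mathbf 1_{\{\lambda^2\}}(G)\jx^{-1}$ is the strong limit of $-i\ep T(\lambda^2 + i\ep)$ as $\ep \to 0^+$, which is zero by \eqref{T est}. So $G$ has no positive eigenvalues. Stone's formula \cite[Section 4.1]{te14} then reads, with a strong limit,
\begin{equation} \label{Stone}
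\jx^{-1} S_k \jx^{-1} = \lim_{\ep \to 0^+} \frac{J(\ep) - J(-\ep)}{\pi i}, \qquad J(\ep) \defeq \int_{e^{-A}}^A e^{it\lambda} \lambda^{k+1} T(\lambda^2 + i\ep) \, d\lambda.
\end{equation}
On the interval of integration, $M$ and any fixed power of $\lambda$ are at most $Ce^{NA}$. Let $h = 1/|t|$. By \eqref{T est}, for $0 < \ep \le h$,
\begin{equation*}
\|J(\pm\ep) - J(\pm h)\| \le Ce^{NA} \int_0^h \sigma^{\delta/2 - 1} \, d\sigma \le Ce^{NA}h^{\delta/2}.
\end{equation*}
In $J(\pm h)$, write $e^{it\lambda} = (it)^{-1}\partial_\lambda e^{it\lambda}$ and integrate by parts. By \eqref{T est} again,
\begin{equation*}
\|J(\pm h)\| \le Ce^{NA} h (1 + h^{\delta/2 - 1}) \le Ce^{NA}h^{\delta/2}.
\end{equation*}
Hence $\|\jx^{-1}S_k\jx^{-1}\| \le Ce^{NA}h^{\delta/2}$. The spectral theorem gives $\|S_k\| \le Ce^{NA}$. Applying the three lines theorem to $\zeta \mapsto \jx^{-\zeta}S_k\jx^{-\zeta}$ on $0 \le \real\zeta \le 1$, we obtain
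\begin{equation} \label{middle L2}
\|\jx^{-s}S_k\jx^{-s}\| \le Ce^{NA}h^{s\delta/2}.
\end{equation}

It remains to add a derivative. Let $\omega = \jx^{-s}$ and $u \in H^2(\R^n)$. Since $-\Delta = aG - q$,
\begin{equation*}
\|\nabla(\omega u)\|^2 = -\real \int \omega^2 \bar u \, \Delta u + \|u \nabla\omega\|^2 \le C\big( \|\omega u\|^2 + \|\omega Gu\|^2 \big).
\end{equation*}
As $GS_k = S_{k+2}$, the estimate \eqref{middle est} follows from \eqref{middle L2} for $k$ and $k + 2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main thm}]
Increasing $s$ weakens \eqref{main est}, so in proving it we may assume $s \le 1$. Write $U(t) = \Phi_t(\sqrt G)$, where $\Phi_t(\lambda)$ is $\lambda^{2m}\cos(t\lambda)$ or $\lambda^{2m-1}\sin(t\lambda)$. Put $B = e^{-A} = |t|^{-\gamma}$ and split
\begin{equation*}
\Pi = E_B + \mathbf 1_{(B,A]}(\sqrt G).
\end{equation*}

On $[0,B]$, the function $\Phi_t$ is bounded for each $t$, and it satisfies $\lambda|\Phi_t| \le 1$ and $|\partial_t\Phi_t| \le 1$. By Lemma \ref{low lem}, $E_B$ contributes at most $C|t|^{-s\gamma/2}\|\jx^s f\|$ to the left side of \eqref{main est}.

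On $(B,A]$, both $\Phi_t$ and $\partial_t\Phi_t$ are linear combinations of the functions $\lambda^k e^{\pm it\lambda}$ with $k \in \{2m-1, 2m, 2m+1\}$. Since $s \le 1$, we also have $\|\jx^{-1}u\| + \|\jx^{-s}\nabla u\| \le C\|\jx^{-s}u\|_{H^1}$. By Lemma \ref{middle lem}, this interval contributes at most $C|t|^{N\gamma - s\delta/2}\|\jx^s f\|$, where $N$ does not depend on $\gamma$.

Choosing $\gamma = s\delta/(4N)$ and $\nu = \min(s\gamma/2, s\delta/4)$ proves \eqref{main est}. For $s \ge 1$ we have $\|\jx^{-s}u\|_{H^1} \le C(\|\jx^{-1}u\| + \|\jx^{-s}\nabla u\|)$, so \eqref{cos est} and \eqref{sin est} follow.
\end{proof}

\section{Proof of Theorem \ref{log thm}} \label{log section}

\begin{proof}[Proof of Theorem \ref{log thm}]
We show that for any $s, \eta > 0$, the solution $u = u(\cdot,t)$ obeys
\begin{equation} \label{higher decay}
\begin{split}
\|\jx^{-1}u\| &+ \|\jx^{-s}\nabla u\| + \|\jx^{-s}\partial_t u\| \\
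&\le \frac{C}{(1 + \log\langle t\rangle)^{2\eta}} \big( \|\jx^s u_0\| + \|\jx^s u_1\| + \|G^{\frac12 + \eta}u_0\| + \|G^\eta u_1\| \big)
\end{split}
\end{equation}
whenever the right side is finite. Take $\gamma$, $A$, and $\Pi$ from Theorem \ref{main thm} with $m = 0$. For $|t| \le e^{1/\gamma}$, the spectral theorem and \eqref{form} bound the left side by $C(\|u_0\| + \|\sqrt G u_0\| + \|u_1\|)$, which suffices.

For larger $|t|$ we have $A \ge 1$, and \eqref{main est} controls the contributions of $\Pi u$ and $\Pi\partial_t u$. For the remaining frequencies, the spectral theorem and \eqref{form} give
\begin{equation*}
\begin{split}
\|(I - \Pi)u\|_{H^1} + \|(I - \Pi)\partial_t u\| &\le C\big( \|(I - \Pi)\sqrt G u_0\| + \|(I - \Pi)u_1\| \big) \\
&\le CA^{-2\eta}\big( \|G^{\frac12 + \eta}u_0\| + \|G^\eta u_1\| \big).
\end{split}
\end{equation*}
This proves \eqref{higher decay}. To deduce \eqref{log decay}, take $\eta = 1/2$ and use $\|Gu_0\| \le C\|\jx^s u_0\|_{H^2}$, $\|\sqrt G u_1\| \le C\|\jx^s u_1\|_{H^1}$, and $|\nabla(\jx^{-s}u)| \le \jx^{-s}|\nabla u| + s\jx^{-1}|u|$.
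\end{proof}

\section{Carleman estimate at all positive frequencies} \label{Carleman section}

It remains to prove \eqref{Carleman}. In this section, $\|\cdot\|_\US$ and $\langle\cdot,\cdot\rangle_\US$ are the norm and inner product of $L^2(\US^{n-1})$, taken at a fixed radius $r$.

\subsection{Preliminary calculations}

Let $\varphi(r)$ be a smooth phase and $w(r)$ a $C^1$ weight on $(0,\infty)$, with
\begin{equation} \label{signs}
\varphi' \ge 0, \qquad w > 0, \qquad w' > 0, \qquad (r^{-2}w)' \le 0.
\end{equation}
Define
\begin{equation*}
\ell \defeq \frac{w}{w'}, \qquad L \defeq -\Delta_{\US^{n-1}} + \frac{(n-2)^2}{4}, \qquad Q \defeq (\varphi')^2 - \varphi'' + \frac{1}{4r^2}.
\end{equation*}
The operator $L$ is nonnegative in every dimension. Given $u \in C_0^\infty(\R^n)$, put
\begin{equation*}
v \defeq e^\varphi r^{\frac{n-1}{2}} u, \qquad g \defeq e^\varphi r^{\frac{n-1}{2}} P(\lambda^2 + i\ep)u.
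\end{equation*}
Since $r^{\frac{n-1}{2}}\Delta r^{-\frac{n-1}{2}} = \partial_r^2 - r^{-2}(L - \frac14)$ and $e^\varphi\partial_r e^{-\varphi} = \partial_r - \varphi'$, these functions satisfy
\begin{equation} \label{conjugated}
v'' + (Q + \lambda^2 a - r^{-2}L)v = 2\varphi'v' + qv - g - i\ep av.
\end{equation}

Consider the spherical energy
\begin{equation*}
F(r) \defeq \|v'\|_\US^2 + \langle (Q + \lambda^2 a - r^{-2}L)v, v \rangle_\US.
\end{equation*}
It is locally Lipschitz on $(0,\infty)$ by \eqref{coefficients}. By \eqref{conjugated}, for almost every $r$,
\begin{equation*}
\begin{split}
(wF)' = {}& (w' + 4w\varphi')\|v'\|_\US^2 - (r^{-2}w)'\langle Lv, v\rangle_\US + \langle (wQ + \lambda^2 wa)' v, v\rangle_\US \\
&+ 2w\real\langle qv - g - i\ep av, v'\rangle_\US.
\end{split}
\end{equation*}
The terms $4w\varphi'\|v'\|_\US^2$ and $-(r^{-2}w)'\langle Lv,v\rangle_\US$ are nonnegative by \eqref{signs}, and we drop them. We then apply $2w|\langle b, v'\rangle_\US| \le \frac14 w'\|v'\|_\US^2 + 4w\ell\|b\|_\US^2$ with $b = qv$ and with $b = g$. The result is
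\begin{equation} \label{differential ineq}
(wF)' \ge \tfrac12 w'\|v'\|_\US^2 + w'\langle Wv, v\rangle_\US - 4w\ell\|g\|_\US^2 - C|\ep| w \|v\|_\US\|v'\|_\US,
\end{equation}
where
\begin{equation} \label{W}
W \defeq \frac{(wQ)'}{w'} + \lambda^2(a + \ell a') - 4\ell^2q^2.
\end{equation}

\subsection{Construction of the phase and weight}

Let $K \ge 1$ be a constant, to be fixed in Lemma \ref{key lem}, and put
\begin{equation*}
\tau \defeq K(1 + \lambda), \qquad R \defeq \frac{K\tau}{\lambda} = K^2(1 + \lambda^{-1}).
\end{equation*}
Fix $\chi \in C^\infty(\R;[0,1])$ equal to one on $(-\infty,1]$ and to zero on $[2,\infty)$. The phase is defined by $\varphi(0) = 0$ and
\begin{equation} \label{phase}
\varphi'(r) = \chi(r/R)\frac{\psi(r)}{r}, \qquad \psi(r) \defeq \frac{\tau}{\delta}\big(1 - (1+r)^{-\delta}\big).
\end{equation}
The weight is
\begin{equation} \label{weight}
w(r) \defeq \begin{cases} r^2 & r \le R, \\ R^2\exp\big(\tfrac2\delta(1 - (R/r)^\delta)\big) & r \ge R, \end{cases}
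\qquad \text{so that} \qquad \ell = \frac r2 \max\big(1, (r/R)^\delta\big).
\end{equation}
These satisfy \eqref{signs}, whose last condition is equivalent to $\ell \ge r/2$.

\subsection{Proof of key lower bound}

\begin{lemma} \label{key lem}
There is $K \ge 1$, independent of $\lambda > 0$, such that $W \ge a_0\lambda^2/2$ almost everywhere.
\end{lemma}

\begin{proof}
In this proof, $C$ is independent of $K$ as well as $\lambda$.

Suppose $r < R$. Then $w = r^2$ and $\varphi' = \psi/r$, so $wQ = \psi^2 + \psi - r\psi' + \frac14$. The function $\psi$ is increasing and concave, and $\psi(0) = 0$, so $\psi \ge r\psi'$. Hence
\begin{equation*}
\frac{(wQ)'}{w'} = \frac{2\psi\psi' - r\psi''}{2r} \ge (\psi')^2 = \tau^2(1+r)^{-2-2\delta}.
\end{equation*}
Here $\ell = r/2$, so \eqref{coefficients} gives
\begin{equation*}
4\ell^2q^2 \le C(1+r)^{-2-2\delta}, \qquad \ell|a'| \le \frac{a_0}{2} + C(1+r)^{-2-2\delta}.
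\end{equation*}
The second bound holds because $r|a'|$ is bounded and tends to zero uniformly as $r \to \infty$. Therefore
\begin{equation*}
W \ge \frac{a_0\lambda^2}{2} + \big(\tau^2 - C(1 + \lambda^2)\big)(1+r)^{-2-2\delta},
\end{equation*}
and the last term is nonnegative once $K^2 \ge C$.

Suppose $r > R$. The $j$th derivatives of $\chi(r/R)$ and $\psi/\tau$ are bounded by $Cr^{-j}$ for $0 \le j \le 2$. So $|\partial_r^j\varphi| \le C\tau r^{-j}$ for $1 \le j \le 3$, and since $\tau \ge 1$, we get $|Q| + r|Q'| \le C\tau^2r^{-2}$. Here $\ell = \frac12 r^{1+\delta}R^{-\delta} \le r^2/R$. Together with \eqref{coefficients}, this gives
\begin{equation*}
\Big|\frac{(wQ)'}{w'}\Big| = |Q + \ell Q'| \le \frac{C\tau^2}{R^2}, \qquad 4\ell^2q^2 \le \frac{C}{R^2}, \qquad \ell|a'| \le \frac{C}{R^\delta}.
\end{equation*}
Since $1/R \le \tau/R = \lambda/K$ and $R \ge K^2$, we conclude that $W \ge \lambda^2(a_0 - CK^{-2\delta})$. This is at least $a_0\lambda^2/2$ for $K$ large.
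\end{proof}

\subsection{Carleman estimate}

\begin{lemma} \label{Carleman lem}
Under \eqref{c bounded}--\eqref{V decay}, the estimate \eqref{Carleman} holds for all $\lambda > 0$, $\ep \in \R$, and $u \in \mathcal D$.
\end{lemma}

\begin{proof}
By density we may take $u \in C_0^\infty(\R^n)$. Fix $K$ as in Lemma \ref{key lem}. As $r \to 0$, we have $v, Lv = O(r^{1/2})$, $v' = O(r^{-1/2})$, and $Q = O(r^{-2})$, so $wF = O(r)$. For large $r$, $F$ vanishes. Integrating \eqref{differential ineq} over $(0,\infty)$ therefore gives
\begin{equation} \label{integrated}
\int_0^\infty w'\big(\|v'\|_\US^2 + a_0\lambda^2\|v\|_\US^2\big) dr \le C\int_0^\infty \big( w\ell\|g\|_\US^2 + |\ep| w\|v\|_\US\|v'\|_\US \big) dr.
\end{equation}

Consider the right side. From $\psi \le \tau\min(r, \delta^{-1})$ and $\lambda\log(1 + \lambda^{-1}) \le 1$, we get $\varphi' \le \tau$ and
\begin{equation*}
0 \le \varphi \le \tau\big(1 + \delta^{-1}\log(2R)\big) \le C\big(1 + \lambda + \log(1 + \lambda^{-1})\big).
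\end{equation*}
Also $w \le \min(r^2, e^{2/\delta}R^2)$. So $e^\varphi$, $\varphi'$, $w$, and $w/r$ are all at most $M$. Since $\ell \le \jx^2$ and
\begin{equation*}
v' = e^\varphi r^{\frac{n-1}{2}}\Big(u' + \varphi'u + \frac{n-1}{2r}u\Big),
\end{equation*}
the right side of \eqref{integrated} is at most $M\big(\|\jx P(\lambda^2 + i\ep)u\|^2 + |\ep|\|u\|_{H^1}^2\big)$.

On the left side, $w'$ vanishes at the origin. To recover the loss, put $p(r) = r(1+r)^{-3}$. Then $p \le w'$, because $w' = 2r$ for $r \le R$ and $w' = w/\ell \ge r^{-2}$ for $r \ge R$. Moreover,
\begin{equation*}
p' + 4p = \frac{1 + 2r + 4r^2}{(1+r)^4} \ge \frac{1}{(1+r)^2}, \qquad \int_0^\infty p'\|v\|_\US^2 \, dr = -2\int_0^\infty p\real\langle v, v'\rangle_\US \, dr.
\end{equation*}
Using these facts and $\varphi \ge 0$, we find
\begin{equation*}
\|\jx^{-1}u\|^2 \le 2\int_0^\infty \frac{\|v\|_\US^2}{(1+r)^2} \, dr \le 10\int_0^\infty w'\big(\|v\|_\US^2 + \|v'\|_\US^2\big) dr.
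\end{equation*}
The last expression is at most $M$ times the left side of \eqref{integrated}. This proves \eqref{Carleman}.
\end{proof}

\end{document}
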